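\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\newcommand{\cc}{\mathsf{c}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{Long cycles in large tournaments with given triangle density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Tang made two conjectures on the least density of directed $\ell$-cycles in a large tournament with a given density of cyclic triangles, one for $\ell\not\equiv2\pmod 4$ and one for $\ell\equiv 2\pmod 4$. We prove the first at every positive triangle density for all sufficiently large $\ell$, uniformly for densities bounded away from zero, and we determine all the minimizers. We also prove it for every $\ell$ when the triangle density is at least $1/32$. We disprove the second for every $\ell$.
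\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about large tournaments in which the density $\tau_3$ of cyclic triangles is prescribed. That density runs from $0$, for transitive tournaments, to $1/8$, for regular ones. We ask how small the density $\tau_\ell$ of directed cycles of length $\ell$ can then be. Linial and Morgenstern \cite{LM} raised the question and conjectured the answer for $\ell=4$, and Ma and Tang \cite{MT} conjectured the answer for all $\ell$.

The natural candidate is a \emph{random blow-up} of a transitive tournament. For $0<z\le1$ write
\[
1/z=k+w,\qquad k\in\mathbb N,\quad 0\le w<1 .
\]
Divide the vertices into $k$ parts of relative size $z$ and one of relative size $wz$. Order the parts, direct the edges between parts according to that order, and direct the edges inside the parts at random. In the limit $\tau_j=(z/2)^j(k+w^j)$. Each value of $\tau_3$ in $(0,1/8]$ comes from exactly one $z$, so we may define $g_\ell$ by
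\begin{equation}\label{eq:g}
g_\ell\big((z/2)^3(k+w^3)\big)=(z/2)^\ell(k+w^\ell).
\end{equation}
The graph of $g_\ell$ consists of infinitely many arcs, which meet at the cusps $\tau_3=1/(8k^2)$.

The first conjecture of Ma and Tang is that $\tau_\ell\ge g_\ell(\tau_3)$ whenever $\ell\not\equiv2\pmod4$. They proved it for $\tau_3\ge\frac18-\frac1{10\ell^2}$, a piece of the first arc that shrinks to a point as $\ell$ grows. For $\ell\equiv2\pmod 4$ one does better by filling each part with a carousel, in which the vertices lie on a circle and each one beats the following half. This leaves $\tau_3$ unchanged and multiplies $\tau_\ell$ by
\[
\alpha_\ell=1-2\sum_{j=1,3,5,\dots}\Big(\frac{2}{\pi j}\Big)^{\ell}.
\]
Their second conjecture is that this family is optimal, so that $\tau_\ell\ge\alpha_\ell\, g_\ell(\tau_3)$.

We state our results for \emph{tournamentons}, the limits of large tournaments (see Section~\ref{sec:limits}). These are the measurable $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. We call $W$ an \emph{ordered sum} of parts $V_1,\dots,V_r$ if these sets partition $[0,1]$ and $W=1$ on $V_i\times V_j$ for $i>j$. A part $V$ is \emph{regular} if $\int_VW(x,y)\,dy=|V|/2$ for $x\in V$. Null sets are ignored throughout.

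\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $\ell\not\equiv2\pmod4$, then every tournamenton $W$ with $\tau_3(W)\ge\varepsilon$ satisfies
\[
\tau_\ell(W)\ge g_\ell(\tau_3(W)).
\]
\end{theorem}

\begin{theorem}\label{thm:structure}
In the setting of Theorem~\ref{thm:main}, let $z,k,w$ be the parameters determined by $\tau_3(W)$.
\begin{itemize}
\item For odd $\ell$, equality holds if and only if $W$ is an ordered sum of $k$ parts, of which $k-1$ are regular and of measure $z$, while on the remaining part $V$
\[
W(x,y)=\tfrac12+f(x)-f(y)+B(x,y)
\]
for a function $f$ and an antisymmetric kernel $B$ with
\[
\int_VB(x,y)\,dy=\int_VB(x,y)f(y)\,dy=0 .
\]
\item For $\ell$ divisible by $4$, equality holds if and only if, in addition, $B=0$ and $W=1/2$ on each of the $k-1$ regular parts.
\end{itemize}
\end{theorem}

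On the first arc the length need not be large.

\begin{theorem}\label{thm:two}
If $\ell\ge5$, $\ell\not\equiv2\pmod4$ and $\tau_3(W)\ge1/32$, then $\tau_\ell(W)\ge g_\ell(\tau_3(W))$.
\end{theorem}

The second conjecture fails just below every cusp, though for long cycles it cannot fail by much.

\begin{theorem}\label{thm:false}
Consider lengths $\ell\ge6$ with $\ell\equiv2\pmod4$.
\begin{itemize}
\item For each such $\ell$ there is a $w_0>0$ such that, for all $k\ge1$ and $0<w<w_0$, some tournamenton with the corresponding triangle density has $\tau_\ell<\alpha_\ell\,g_\ell(\tau_3)$.
\item For every $\varepsilon>0$ there are $\gamma_0<1$ and $\ell_0$ such that $\tau_\ell\ge(1-\gamma_0^\ell)\,g_\ell(\tau_3)$ whenever $\tau_3\ge\varepsilon$ and $\ell\ge\ell_0$.
\end{itemize}
\end{theorem}

Thus the second conjecture is settled. We fall short of the whole first conjecture in one respect: $\ell_0$ depends on $\varepsilon$, so for no fixed $\ell$ do we cover all densities. The value of $\ell_0$ comes from a compactness argument and is not explicit.

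Most of the paper is devoted to Theorem~\ref{thm:main}. The earlier results of \cite{CGKN,MT} optimize over all lists of complex numbers that satisfy a few necessary conditions for being the spectrum of a tournament. With many parts those conditions lose too much, because weak links between the parts create non-real eigenvalues close to the largest one, and these may make negative contributions to $\tau_\ell$. To control them we use the positivity of $W$ in a more detailed way.

One reason for interest in the problem is its resemblance to the Erd\H os--Rademacher problem on the least triangle density of a graph with given edge density. The answer there, due to Razborov \cite{Raz}, is also a curve with infinitely many arcs, traced by equal parts together with one smaller part.

\section{Spectra in the Triangle/Cycle System}

\subsection{Notation for Limits}\label{sec:limits}

We identify a bounded kernel $T$ with its integral operator on $L^2[0,1]$, write $T^m(x,y)$ for the kernel of $T^m$, and write $T|_S$ for the restriction to $S\times S$. The kernel $f(x)h(y)$ is denoted $f\otimes h$. The cycle densities of a tournamenton are $\tau_\ell(W)=\Tr W^\ell$. They are exactly the limits of the homomorphism densities of directed cycles in growing tournaments \cite[Section 2]{CGKN}, so our inequalities hold for finite tournaments up to an error that vanishes as the number of vertices grows.

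Eigenvalues are always nonzero unless stated otherwise, and are counted with algebraic multiplicity. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Every sequence of tournamentons has a subsequence that, after relabeling, converges in cut norm to a tournamenton \cite{DJ,Lov}. The cycle densities then converge, and so do the operators in operator norm.
\item[(F2)] The eigenvalues $\zeta$ of a bounded kernel satisfy $\sum|\zeta|^2\le\iint T(x,y)^2$ and $\sum\zeta^j=\Tr T^j$ for $j\ge2$. The eigenvalues of a block triangular kernel are those of its diagonal blocks. Eigenvalues vary continuously under convergence in operator norm \cite{Ka,Si}.
\item[(F3)] If a bounded kernel $T\ge0$ has spectral radius $\rho>0$, then $\rho$ is an eigenvalue with a nonnegative eigenfunction. Suppose also that $T$ is irreducible, meaning that $T$ vanishes on $U\times U^c$ only if $U$ or $U^c$ is null. Then $\rho$ is simple, its left and right eigenfunctions are positive, and the eigenvalues of modulus $\rho$ are $\rho$ times a finite group of roots of unity \cite[Chapter V]{Sch}.
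\end{enumerate}

The next lemma is a version for kernels of an observation of Brauer and Gentry \cite{BG}; see also \cite[Lemma 2]{CGKN}.

\begin{lemma}\label{lem:real}
Suppose that $T(x,y)+T(y,x)=2\nu>0$ on $S\times S$. The eigenvalues of $T|_S$ have nonnegative real parts, with sum at most $\nu|S|$. If the eigenvalues on a finite-dimensional invariant subspace attain this sum, then that subspace contains $1_S$.
\end{lemma}

\begin{proof}
For $f\in L^2(S)$ we have $\re\inr f{Tf}=\nu|\inr f{1_S}|^2$. So the real part of the trace on an invariant subspace is $\nu$ times the squared norm of the projection of $1_S$ onto it.
\end{proof}

\subsection{Related work}

Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} brought spectral methods to this problem. They proved the case $\ell=4$ for $\tau_3\ge1/72$, and discovered the minimizers $\frac12+f(x)-f(y)$ that reappear in Theorem~\ref{thm:structure}. The closest earlier work is \cite{MT}. Our proof of Theorem~\ref{thm:two} refines two of its devices, moving eigenvalues to the real axis and using $\Tr W^2\ge0$. The largest possible $\tau_\ell$, with no constraint on triangles, was studied by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV}. Fang and Huang \cite{FH} recently settled the remaining lengths, the multiples of $4$, where the carousel is optimal.

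The plan of our main proof comes from Neeman, Radin and Sadun \cite{NRS}, who studied typical graphs with given edge and triangle densities. They show that an optimizer nearly saturates a sharp spectral bound and is therefore approximately a block model, whose blocks they call podes. They then make the structure exact, by comparing what any remaining deviation costs with what it gains in the triangle constraint. We use the same two stages, with $1/\ell$ as the small parameter. Two further tools are borrowed: the splitting of a rank-one piece from a positive kernel, due to Nummelin \cite{Nu} and Athreya and Ney \cite{AN}, and the geometric symmetrization of a nonnegative matrix \cite{Sw}. Proposition~\ref{prop:cluster} is in the spirit of the trace inequalities of Loewy and London \cite{LL}.

\section{Strategy of proof}

We rescale so that the random blow-up has eigenvalues $1,\dots,1,w$. If a tournamenton does at least as well for a very large $\ell$, its spectral radius cannot be much more than $1$. For spectral radius $1$, Lemma~\ref{lem:real} gives a sharp upper bound on the triangle density, and our tournamenton nearly saturates it. In Section~\ref{sec:initial} we deduce that there is a cluster of eigenvalues near $1$, one for each of several weakly linked podes. The other eigenvalues stay inside a smaller disc and are easy to handle.

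The cluster is harder. Since there is a continuum of minimizers, an error that merely tends to zero is of no use; every error must be small compared with a gain. In Section~\ref{sec:matrix} we therefore describe the cluster exactly, by a determinant whose entries count the walks from one pode to another.

There are then two regions. If $w$ stays away from $1$, any splitting of the cluster costs far more in $\ell$-cycles than it gains in triangles (Section~\ref{sec:small}). If $w\to1$, the eigenvalue $w$ joins the cluster and some splitting is forced. In Section~\ref{sec:large} we show that a power of the cluster is exactly the spectrum of a nonnegative matrix. Replacing opposite entries by their geometric mean makes that spectrum real, at a cost we can afford, and the real problem is solved by concavity.

Section~\ref{sec:completing} assembles these results. Theorem~\ref{thm:two} and the counterexample, in Sections~\ref{sec:two} and~\ref{sec:false}, do not use the analysis of the cluster.

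\section{Initial approximation}\label{sec:initial}

\subsection{Notation}

Given $W$, let $z,k,w$ be determined by $\tau_3(W)$, and put $T=(2/z)W$ and $\nu=k+w$. If $\tau_\ell(W)\le g_\ell(\tau_3(W))$, then
\begin{equation}\label{eq:standing}
T\ge0,\quad T(x,y)+T(y,x)=2\nu,\quad \Tr T^3=k+w^3,\quad \Tr T^\ell\le k+w^\ell .
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:structure} will follow from the next statement.

\begin{proposition}\label{prop:spectrum}
For each $k\ge1$ there is an $\ell_0$ such that, if $\ell\ge\ell_0$, $\ell\not\equiv2\pmod4$, $0\le w<1$ and \eqref{eq:standing} holds, then the eigenvalues of $T$ with positive real part are $1$, with multiplicity $k$, and $w$ (if $w>0$), with multiplicity one.
\end{proposition}

Until the end of Section~\ref{sec:large} we fix $k$ and consider a sequence of solutions of \eqref{eq:standing} with $\ell\to\infty$ and $\ell\not\equiv2\pmod4$. It suffices to obtain the conclusion along a subsequence, so we pass to subsequences freely. By (F1) we may assume that $T\to T_*$ and $w\to w_*\in[0,1]$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, may change from line to line and may depend on $k$ and $T_*$, but not on $\ell$.

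\subsection{The cost of small eigenvalues}

The congruence condition on $\ell$ enters the proof of Proposition~\ref{prop:spectrum} only through the following lemma.

\begin{lemma}\label{lem:minor}
Let $\ell\ge4$, $\ell\not\equiv2\pmod4$, and $0\le\mu\le r$. Consider a square-summable family of numbers $\zeta$, closed under conjugation, with $\re\zeta\ge0$, $\sum\re\zeta\le\mu$ and $|\zeta|\le r$. Then $\beta=\mu^3-\sum\zeta^3$ is nonnegative, and
\[
\sum\zeta^\ell\ge\mu^\ell-\frac\ell2\,r^{\ell-3}\beta .
\]
If $\beta=0$ and $\mu>0$, then the only member with positive real part is $\mu$ itself.
\end{lemma}

\begin{proof}
Write $\zeta=a+ib$ and let $a_*$ be the largest $a$. Then
\[
\beta=\Big(\mu^3-\sum a^3\Big)+\sum3ab^2,\qquad \mu^3-\sum a^3\ge\mu(\mu^2-a_*^2).
\]
This gives the first and last claims, and also
\begin{equation}\label{eq:realparts}
\mu^\ell-\sum a^\ell\le\mu^\ell-a_*^\ell\le\frac\ell2\mu^{\ell-2}(\mu^2-a_*^2)\le\frac\ell2r^{\ell-3}\Big(\mu^3-\sum a^3\Big).
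\end{equation}

Put $m=\ell-1$. We claim that $\sin m\theta\le\frac m2\sin2\theta$ for $0\le\theta\le\pi/2$. For even $m$ this is standard, so let $m\equiv3\pmod4$. If $\theta\le\pi/4$, the claim follows from the monotonicity of $(\sin x)/x$ when $m\theta\le\pi$, and otherwise the right side exceeds $1$. If $\theta=\pi/2-\phi$ with $\phi\le\pi/4$, the left side is $-\cos m\phi$. This is nonpositive when $m\phi\le\pi/2$, and otherwise the right side again exceeds $1$.

Hence for $b\ge0$ we have $\partial_b\re\zeta^\ell=-\ell\im\zeta^{\ell-1}\ge-\ell(\ell-1)ab|\zeta|^{\ell-3}$. Integrating in $b$,
\[
a^\ell-\re\zeta^\ell\le\ell ab^2\,\frac{|\zeta|^{\ell-1}-a^{\ell-1}}{|\zeta|^2-a^2}.
\]
The quotient increases with $|\zeta|$ and with $a$. A non-real $\zeta$ has $a\le\mu/2\le r/2$, so the quotient is at most $\frac43r^{\ell-3}$. The right side is therefore at most $\frac\ell2r^{\ell-3}\cdot3ab^2$. Now sum and add \eqref{eq:realparts}.
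\end{proof}

\subsection{Podes}

\begin{lemma}\label{lem:podes}
Let $K$ be a positive multiple of a tournamenton, with spectral radius $\rho>0$ of multiplicity $q$. There is a partition $E_0,S_1,E_1,\dots,S_q,E_q$ of $[0,1]$ such that
\begin{enumerate}
\item $K(x,y)=0$ when $x$ lies in an earlier set than $y$;
\item each $K|_{S_i}$ is irreducible and has spectral radius $\rho$;
\item each $K|_{E_i}$ has spectral radius less than $\rho$.
\end{enumerate}
Every eigenvalue other than $\rho$ has modulus less than $\rho$.
\end{lemma}

\begin{proof}
Call $U$ closed if $K=0$ on $U\times U^c$. Any two closed sets are nested, since $K(x,y)$ and $K(y,x)$ cannot both vanish. Monotone limits of closed sets are closed. So the closed sets $U_t$ are indexed by their measures $t$, which form a compact set $I$.

The eigenvalues of $K|_{U_t}$ are among those of $K$ and vary continuously with $t\in I$. The multiplicity of $\rho$ is therefore nondecreasing and locally constant on $I$, and can only jump across a gap $(t,t')$ of $I$. For such a gap $K$ is irreducible on $U_{t'}\setminus U_t$, so by (F3) the jump is $1$. These differences are the $S_i$, and the sets between them are the $E_i$. The last claim follows from (F3) and Lemma~\ref{lem:real}, since a nontrivial group of roots of unity has an element with negative real part.
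\end{proof}

\subsection{Closeness to the ideal spectrum}

\begin{lemma}\label{lem:limit}
The spectral radius of $T_*$ is $1$. Its multiplicity $q$ is $k$ if $w_*<1$, and $k+1$ if $w_*=1$.
\end{lemma}

\begin{proof}
Suppose that the spectral radius $\rho$ exceeds $1$, and apply Lemma~\ref{lem:podes} to $T_*$. By (F2), $T|_{S_1}$ has one real eigenvalue tending to $\rho$, and the moduli of the others stay below a smaller constant. Thus $\Tr T^\ell\ge\Tr(T|_{S_1})^\ell\to\infty$, contrary to \eqref{eq:standing}.

So the real parts $a$ of the eigenvalues of $T_*$ lie in $[0,1]$. Their sum is at most $k+w_*$, while $\sum a^3\ge\Tr T_*^3=k+w_*^3$. By strict convexity they consist of $k$ ones, one $w_*$, and zeros.
\end{proof}

From now on $S_1,\dots,S_q$ are the sets of Lemma~\ref{lem:podes} for $T_*$, which we call the podes. The kernel $T$ has $q$ eigenvalues $\zeta_1,\dots,\zeta_q$ tending to $1$, which form the cluster. Its other eigenvalues have modulus less than a constant $\gamma<1$, which we enlarge when convenient. In particular,
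\begin{equation}\label{eq:bounded}
-o(1)\le\sum_j\zeta_j^\ell\le k+2 .
\end{equation}
We measure the displacement of an eigenvalue from $1$ by
\[
\Phi(\zeta)=\zeta^\ell-1-\ell(\zeta-1),\qquad y(\zeta)=\zeta^3-1-3(\zeta-1)=(\zeta-1)^2(\zeta+2).
\]

\section{Reduction to a matrix}\label{sec:matrix}

Sections~\ref{sec:cores} and~\ref{sec:det} use only that the kernels $T$ are nonnegative, are uniformly bounded, and converge to $T_*$ in operator norm.

\subsection{Cores}\label{sec:cores}

Let $r_i,l_i$ be the positive right and left eigenfunctions of $T_*|_{S_i}$, extended by zero, with $\inr{l_i}{r_i}=1$. Then $(T_*|_{S_i})^m\to r_i\otimes l_i$ in operator norm. For $i>j$ the kernel $T_*$ is a positive constant on $S_i\times S_j$. So for all $i\ge j$, the kernel $T_*^m$ dominates one that converges in operator norm, as $m\to\infty$, to a positive multiple of $r_i\otimes l_j$.

Choose $c_0>0$ so that each $A_i^*=\{r_i\ge2c_0,\ l_i\ge2c_0\}$ has positive measure. Define the \emph{core} $A_i$ as the part of $A_i^*$ where $Tr_i\ge c_0$ and $T^{\mathsf T}l_i\ge c_0$. Then $|A_i^*\setminus A_i|\to0$. For fixed $m$ we have, uniformly in $x$ and $x'$,
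\[
T^m(x,x')=\inr{T(x,\cdot)}{T_*^{m-2}\,T(\cdot,x')}+o(1).
\]
Hence there are constants $L\in\mathbb N$ and $\eta>0$ such that
\begin{equation}\label{eq:core}
T^m\ge2\eta\quad\text{on }A_i\times A_j,\qquad i\ge j,\quad L-1\le m\le2L .
\end{equation}
Write $1_i$ for the indicator of $A_i$, and put
\[
Q=T^L,\qquad R=Q-\eta\sum_i1_i\otimes1_i,\qquad\text{so that}\quad Q/2\le R\le Q .
\]

\begin{lemma}\label{lem:R}
After enlarging $\gamma<1$, we have $R^p(x,x')\le C\gamma^p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that the limit $R_*$ has spectral radius less than $1$. It is block triangular, and only the blocks $S_i$ are in question. If one of them had spectral radius $1$, there would be a nonzero $f\ge0$ on $S_i$ with $(R_*|_{S_i})f=f$. Pairing with $l_i$ shows that $f=0$ on $A_i^*$. Then $(T_*|_{S_i})^Lf=f$, so $f$ is a multiple of $r_i$, a contradiction.
\end{proof}

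\subsection{A determinant for the cluster}\label{sec:det}

For $s$ in a small fixed disc about $0$, define the $q\times q$ matrix
\[
M_{ij}(s)=\eta\inr{1_i}{(e^{Ls}-R)^{-1}1_j}=\sum_m\omega_{ij}(m)e^{-ms}.
\]
Here $\omega_{ij}((p+1)L)=\eta\inr{1_i}{R^p1_j}$ for $p\ge0$, and $\omega_{ij}$ vanishes elsewhere. Thus $0\le\omega_{ij}(m)\le Ce^{-cm}$. By the Weinstein--Aronszajn formula for perturbations of finite rank \cite[IV.6]{Ka}, the zeros of $\det(I-M(s))$ in the disc are the numbers $s_j=\log\zeta_j$, with multiplicity.

In the limit $M_{ij}=0$ for $i<j$, and $\prod_i(1-M_{ii})$ vanishes to order $q$ at $0$. Each factor has positive derivative there, so each has a simple zero. Along our sequence we may therefore write
\[
1-M_{ii}(s)=(s-\sigma_i)u_i(s),
\]
where $\sigma_i$ is real and tends to $0$, while $u_i(0)>0$ and $c\le|u_i|\le C$ on a fixed disc. Put $\Sigma=\operatorname{diag}(\sigma_i)$, $N_{ii}=0$, and $N_{ij}=M_{ij}/u_i$ for $i\ne j$. Then the $s_j$ are the zeros of
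\begin{equation}\label{eq:det}
\det\big(s-\Sigma-N(s)\big).
\end{equation}
The matrix $a=N(0)$ is nonnegative and bounded. It has $a_{ij}=o(1)$ for $i<j$, and $a_{ij}\ge c$ for $i>j$ by \eqref{eq:core}.

A \emph{circuit} $\cc$ is a cyclic sequence of $|\cc|\ge2$ distinct indices. For a matrix $P$, let $P_\cc$ be the product of its entries along $\cc$. Set
\[
\delta=\max\Big\{\max_i|\sigma_i|,\ \max_\cc a_\cc^{1/|\cc|}\Big\}=o(1).
\]
For any positive $\delta'\ge\delta$, conjugation by a positive diagonal matrix makes all entries of $a$ at most $\delta'$. Indeed, let $\theta_i$ be the largest product of entries of $a/\delta'$ along a walk, possibly empty, starting at $i$. Then $a_{ij}\theta_j/\theta_i\le\delta'$. We call this \emph{balancing}. It changes neither \eqref{eq:det} nor the products along circuits.

We can write $N_\cc(s)=v_\cc(s)\sum_m\omega_\cc(m)e^{-ms}$, where $v_\cc(s)=1+O(s)$ and $\omega_\cc$ is the convolution of the sequences $\omega_{ij}/u_i(0)$ along $\cc$. Since $\sum\omega_\cc(m)=a_\cc$ and $\omega_\cc(m)\le Ce^{-cm}$, H\"older's inequality gives, on a fixed disc,
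\begin{equation}\label{eq:holder}
|N_\cc(s)|\le Ca_\cc^{1-C|s|}.
\end{equation}

\subsection{Slow circuits}

A tiny $a_\cc$ might be carried entirely by very long walks. The tournament identity limits the harm that this can do.

\begin{lemma}\label{lem:slow}
Let $\mathcal E=\sum_{|\cc|=2}a_\cc$. If $|\cc|\ge3$, then $\omega_\cc(m)\le Ce^{-cm}\mathcal E$.
\end{lemma}

\begin{proof}
Call a step from $i$ to $j$ upward if $i<j$. Such a step has $\sum_m\omega_{ij}(m)\le C\mathcal E$, because $a_{ji}\ge c$. Suppose that $\cc$ has at least two upward steps. In each term of the convolution one of them has length at most $m/2$. Bounding that factor by $C\mathcal E$, and the others exponentially, proves the claim.

Otherwise the only upward step goes from the least index $i$ to the greatest index $j$, and there is an $h$ with $i<h<j$. It is enough to show that $\inr{1_i}{R^p1_j}\le C\gamma^{p/2}\mathcal E$. For every $x$, at least one of $\int_{A_h}T(x,\cdot)$ and $\int_{A_h}T(\cdot,x)$ is at least $\nu|A_h|$. By \eqref{eq:core} there is therefore a set $U$, containing $A_j$ and disjoint from $A_i$, with
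\[
1_U\le CR1_h,\qquad 1_{U^c}\le CR^{\mathsf T}1_h .
\]
A walk of $p$ steps from $A_i$ to $A_j$ has a step from $U^c$ to $U$. Suppose that $p'$ steps precede it and $p''$ follow it. If $p''\ge p'$, Lemma~\ref{lem:R} bounds the weight of such walks by
\[
C\gamma^{p''}\inr{1_i}{R^{p'+1}1_U}\le C\gamma^{p/2}\inr{1_i}{R^{p'+2}1_h}.
\]
If $p''<p'$, the corresponding bound is $C\gamma^{p/2}\inr{1_h}{R^{p''+2}1_j}$. Both $i\to h$ and $h\to j$ are upward, so summing over $p'$ finishes the proof.
\end{proof}

\section{The region $w_*<1$}\label{sec:small}

In this section $q=k$.

\begin{proposition}\label{prop:cluster}
Along a subsequence, either every $\zeta_j$ equals $1$, or
\[
\sum_j\Phi(\zeta_j)>0\qquad\text{and}\qquad \ell\sum_jy(\zeta_j)=o\Big(\sum_j\Phi(\zeta_j)\Big).
\]
\end{proposition}

\begin{proof}
If $\delta=0$ then \eqref{eq:det} equals $s^q$, and every $\zeta_j$ is $1$. So let $\delta>0$. After balancing, we may assume that $(\Sigma+a)/\delta$ converges to a matrix $\Xi$. Its off-diagonal entries are nonnegative, and it has a nonzero diagonal entry or a circuit with $\Xi_\cc>0$.

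By \eqref{eq:holder}, $|N_\cc|\le C\delta^{|\cc|-1/2}$ on a small fixed disc. Cauchy's estimate then gives $N_\cc(\delta s)=a_\cc+o(\delta^{|\cc|})$, locally uniformly in $s$. Principal minors depend only on diagonal entries and circuits. So those of $s-(\Sigma+N(\delta s))/\delta$ converge to those of $s-\Xi$. In particular the $s_j/\delta$ converge to the roots of $\det(s-\Xi)$, and $\sum y(\zeta_j)=O(\delta^2)$. There are three cases.

\smallskip
\noindent{\bf Case 1: $\ell\delta\to t\in(0,\infty)$.}
Here $\ell\sum y(\zeta_j)\to0$, and $\sum\Phi(\zeta_j)\to\Tr(e^{t\Xi}-I-t\Xi)$. This limit is positive, because $(e^{t\Xi})_{ii}\ge e^{t\Xi_{ii}}\ge1+t\Xi_{ii}$, and for some $i$ one of these inequalities is strict.

\smallskip
\noindent{\bf Case 2: $\ell\delta\to\infty$.}
We first show that $\Xi$ has no eigenvalue with positive real part. Otherwise the Perron--Frobenius theorem gives an $i$ with $(e^{t\Xi})_{ii}\to\infty$ as $t\to\infty$. Put $b(m)=\eta\inr{1_i}{Q^{m-1}1_i}$. By \eqref{eq:core},
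\[
b(m+m')\ge b(m)b(m'),\qquad \Tr T^\ell\ge b(\lfloor\ell/L\rfloor).
\]
The resolvent identity gives
\[
1+\eta\inr{1_i}{(e^{Ls}-Q)^{-1}1_i}=\big((I-M(s))^{-1}\big)_{ii}=\frac{\big((s-\Sigma-N(s))^{-1}\big)_{ii}}{u_i(s)} ,
\]
and the last numerator is a ratio of principal minors. Express $Q^{m-1}$ by Cauchy's formula. The spectrum outside the cluster contributes $O(\gamma^m)$, and we surround the cluster by $|s|=C\delta$. The result is
\[
b(m)=\frac{L}{u_i(0)}\big(e^{mL\delta\,\Xi}\big)_{ii}+o(1),
\]
uniformly for $mL\delta$ in compact subsets of $(0,\infty)$. So there is a $t_0$ such that $b(m)\ge2$ whenever $t_0\le mL\delta\le3t_0$. Since $\lfloor\ell/L\rfloor$ is a sum of at least $c\ell\delta$ such integers, $\Tr T^\ell\to\infty$, contrary to \eqref{eq:standing}.

It follows that $\Xi_{ii}\le0$ for all $i$. These entries cannot all vanish, for then $\Xi$ would be a nonnegative matrix with a positive circuit, and so would have a positive eigenvalue. Thus $\Tr\Xi<0$. By \eqref{eq:bounded} we get $\sum\Phi(\zeta_j)\ge c\ell\delta$, which dominates $\ell\delta^2$.

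\smallskip
\noindent{\bf Case 3: $\ell\delta\to0$.}
Put
\[
X=\frac12\sum_i\ell^2\sigma_i^2+\sum_\cc\frac{\ell^{|\cc|}a_\cc}{(|\cc|-1)!},
\]
so that $0<X=o(1)$. Let $D(s)$ be \eqref{eq:det} divided by $\prod(s-\sigma_i)$. On the circle $|s|=1/\ell$ we have $\sigma_i/s=O(X^{1/2})$, and \eqref{eq:holder} gives $N_\cc(s)s^{-|\cc|}=O(X^{3/4})$. Expanding $D$ over collections of disjoint circuits,
\[
-\log D(s)=\sum_\cc N_\cc(s)s^{-|\cc|}+O(X^{5/4}).
\]
For $\theta\in\{0,1\}$ let $F(s)=\Phi(e^s)+\theta\ell\,y(e^s)$. Then $F(0)=F'(0)=0$, and $F(s/\ell)\to e^s-1-s$ locally uniformly. The argument principle and an integration by parts give
\[
\sum_jF(s_j)=\sum_iF(\sigma_i)+\sum_\cc\frac1{2\pi i}\oint_{|s|=1/\ell}\frac{F'(s)N_\cc(s)}{s^{|\cc|}}\,ds+O(X^{5/4}).
\]
The first sum on the right is $(\frac12+o(1))\sum\ell^2\sigma_i^2$. Since $F'(0)=0$, a circuit of length $2$ contributes exactly $F''(0)a_\cc=(1+o(1))\ell^2a_\cc$. For a longer circuit, Lemma~\ref{lem:slow} gives
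\[
\ell^{|\cc|}\sum_{m>\sqrt\ell}\omega_\cc(m)e^{m/\ell}=o(\mathcal E)=o(X).
\]
Hence $N_\cc(s)=(1+o(1))a_\cc+o(\ell^{-|\cc|}X)$ on the circle, and $\cc$ contributes $\ell^{|\cc|}a_\cc/(|\cc|-1)!+o(X)$. Thus $\sum F(s_j)=X+o(X)$ for both values of $\theta$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum} when $w_*<1$]
Let $\mu=\nu-\sum\zeta_j$, which tends to $w_*$. We may assume that $\gamma>w_*$. By Lemma~\ref{lem:real} we can apply Lemma~\ref{lem:minor}, with $r=\gamma$, to the eigenvalues outside the cluster. The triangle constraint reads
\[
k+w^3=k+3(w-\mu)+\sum y(\zeta_j)+\mu^3-\beta,
\]
or equivalently
\begin{equation}\label{eq:wmu}
w-\mu=\frac{\beta-\sum y(\zeta_j)}{3-w^2-w\mu-\mu^2}.
\end{equation}
The denominator tends to $3(1-w_*^2)>0$. Lemma~\ref{lem:minor} also gives
\[
\Tr T^\ell\ge k+\ell(w-\mu)+\sum\Phi(\zeta_j)+\mu^\ell-o(\beta),
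\]
and $\mu^\ell-w^\ell=o(|w-\mu|)$. By \eqref{eq:wmu} and Proposition~\ref{prop:cluster},
\begin{equation}\label{eq:finalsmall}
\Tr T^\ell-k-w^\ell\ge c\ell\beta+\frac12\sum\Phi(\zeta_j).
\end{equation}
The left side is nonpositive. So $\beta=0$, every $\zeta_j$ is $1$, and $\mu=w$. The last part of Lemma~\ref{lem:minor} completes the proof.
\end{proof}

\section{The region $w_*=1$}\label{sec:large}

Now $q=k+1$. By Lemma~\ref{lem:real} each pode has measure $1/q$, and $r_i,l_i$ are constant on $S_i$. We take $A_i^*=S_i$.

\subsection{Removing stray vertices}

The tournament identity gives
\[
T^3(x,x)=2\nu\,(T^21)(x)-\nu\,(T1)(x)^2 .
\]
So $T^3(x,x)$ converges in measure to $T_*^3(x,x)=q$, and the set $Z=\{x:T^3(x,x)\le\nu/3\}$ has measure $o(1)$. Let $T'$ agree with $T$ on $Z^c\times Z^c$ and vanish elsewhere. It still converges to $T_*$. For the rest of this section, the cluster $\zeta_j$ and the objects of Sections~\ref{sec:cores} and~\ref{sec:det} are those of $T'$.

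Put $\mu=\nu-\sum\zeta_j=o(1)$. By Lemma~\ref{lem:real}, the other eigenvalues of $T'$ have real parts with sum at most $\mu-\nu|Z|$; in particular $\nu|Z|\le\mu$. Removing $Z$ lowers $\Tr T^3$ by at most $\nu|Z|$ and does not raise $\Tr T^\ell$. In Lemma~\ref{lem:minor} we now have $\beta=O(\mu)$, and so
\begin{equation}\label{eq:constraints}
k+w^3\le\sum\zeta_j^3+\mu,\qquad \Tr T^\ell\ge\sum\zeta_j^\ell-o(\mu).
\end{equation}
The bound \eqref{eq:bounded} still holds. The benefit of removing $Z$ is an improvement of \eqref{eq:holder}.

\begin{lemma}\label{lem:relative}
On a fixed disc about $0$ we have $|N_{ij}(s)|\le Ca_{ij}$.
\end{lemma}

\begin{proof}
For $x\notin Z$,
\[
\frac\nu3<\inr{T(x,\cdot)}{T_*\,T(\cdot,x)}+o(1)\le C\sum_{h\ge h'}\int_{A_h}T(x,\cdot)\int_{A_{h'}}T(\cdot,x)+o(1).
\]
So for some $h\ge h'$ both integrals are at least $c$. By \eqref{eq:core}, both $R(x,\cdot)$ and $R(\cdot,x)$ are then at least $c$ on $A_h$. This partitions $Z^c$ into classes $G_1,\dots,G_q$ with $R^2\ge c$ on each $G_h\times G_h$.

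A walk of $p\ge2q$ steps visits some class at two times that are at least $p/q-1$ apart. By Lemma~\ref{lem:R}, the kernel between those visits is at most $C\gamma^{p/q}R^2$. Summing over the class and the two times,
\[
\inr{1_i}{R^p1_j}\le Cp^2\gamma^{p/q}\max_{p'}\inr{1_i}{R^{p'}1_j}.
\]
Thus $\omega_{ij}(m)\le Ce^{-cm}a_{ij}$ for $i\ne j$, and the claim follows.
\end{proof}

\subsection{A nonnegative matrix}

\begin{lemma}\label{lem:P}
There are numbers $\kappa\in[1,C]$, with $m=\ell/\kappa$ an integer, and nonnegative $q\times q$ matrices $P=I+o(1)$ with eigenvalues $\zeta_1^\kappa,\dots,\zeta_q^\kappa$.
\end{lemma}

\begin{proof}
Inequalities and absolute values of matrices are entrywise. Balance so that $a=o(1)$, and let $\sigma=\max|\sigma_i|$. By Lemma~\ref{lem:relative}, $N(s)=\sum_{p\ge0}N_ps^p$ with real coefficients satisfying $N_0=a$ and $|N_p|\le C_1^{p+1}a$, for a constant $C_1$. The equation
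\[
H=\Sigma+\sum_{p\ge0}N_pH^p
\]
has a real solution $H=o(1)$, obtained by iterating a contraction from $\Sigma$. Then
\[
s-\Sigma-N(s)=\Big(I-\sum_{p\ge1}N_p\sum_{i<p}s^{p-1-i}H^i\Big)(s-H).
\]
The first factor is invertible on a fixed disc, so the roots of $\det(s-H)$ are the $s_j$. We will take $P=e^{\kappa H}$.

Let $\psi(t)$ be the power series with $\psi(0)=0$ that solves $\psi=C_1t/(1-C_1\sigma-C_1\psi)$. Its $p$th coefficient lies in $[0,C^p]$. Induction along the iteration shows that $|H-\Sigma|\le\psi(a)$. Hence
\[
|H-\Sigma-a|\le\chi(a),\qquad\chi(t)=\psi(t)-C_1t,
\]
and the linear coefficient of $\chi$ is $O(\sigma)$. Since $a\le\sigma I+\Sigma+a\le2\sigma I+a$, expanding the exponential gives
\[
e^{\kappa\sigma}e^{\kappa H}\ge e^{\kappa a}-e^{2\kappa\sigma}e^{\kappa a}\big(e^{\kappa\chi(a)}-I\big).
\]
The right side is a power series in $a$. For $p<q$ and $1\le\kappa\le1/\sigma$, the coefficient of $a^p$ is $(\kappa^p/p!)(1-O(1/\kappa))$. So there is a constant $\kappa_0\ge1$ such that these coefficients are eventually at least $1/2$ for all $\kappa\in[\kappa_0,2\kappa_0]$. The later coefficients are then at most $C^p$ in absolute value.

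A walk of length $p\ge q$ on the indices contains a path of length less than $q$ with the same ends, and each of its other steps has weight $o(1)$. Thus $\sum_{p\ge q}C^pa^p\le o(1)\sum_{p<q}a^p$, and $e^{\kappa H}\ge0$. Finally take $m=\lfloor\ell/\kappa_0\rfloor$ and $\kappa=\ell/m$.
\end{proof}

\subsection{Geometric averaging}

Let $\bar P_{ij}=\sqrt{P_{ij}P_{ji}}$. This matrix is symmetric, so its eigenvalues are $x_j^\kappa$ with real $x_j=1+o(1)$. Number them so that $\delta_j=|x_j-1|$ is nonincreasing, and put
\[
t_j=(\delta_j+1/\ell)^{-1},\qquad\text{so that}\quad t_1\le t_2\le\ell,\quad t_1\to\infty .
\]
Writing $\bar\cc$ for the reverse of $\cc$, define
\[
d=\sum_\cc\big(\sqrt{P_\cc}-\sqrt{P_{\bar\cc}}\big)^2,\qquad \Gamma=\Tr P^m-\Tr\bar P^m=\sum\zeta_j^\ell-\sum x_j^\ell .
\]
Only circuits of length at least $3$ contribute to $d$. The next lemma says that averaging disturbs the constraints by $O(d)$ and saves $\Gamma$ in $\ell$-cycles.

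\begin{lemma}\label{lem:average}
\begin{enumerate}
\item $\sum\zeta_j^r=\sum x_j^r+O(d)$ for $r=1,3$. If $d=0$, the $\zeta_j$ are the $x_j$ in some order.
\item $d=O(t_1^{-2}t_2^{-1})$.
\item $\Gamma\ge0$, and $\Gamma=0$ only if $d=0$. If $\ell\delta_2$ is bounded, then $\ell t_1^2d=O(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pair each closed walk $\pi$ on the indices with its reverse $\bar\pi$. Let $P_\pi$ be the product over the steps that change the index; we call the other steps pauses. Then $\Tr P^p-\Tr\bar P^p$ is the sum, over closed walks of length $p$, of
\[
\tfrac12\big(\sqrt{P_\pi}-\sqrt{P_{\bar\pi}}\big)^2
\]
times a factor $P_{ii}$ for each pause at $i$. This proves the first two claims of (3).

The same formula holds for $P-I$ and $\bar P-I$, with factors $P_{ii}-1$. The moving steps of a closed walk decompose into circuits. If $\epsilon=o(1)$ bounds the entries of $|P-I|$, telescoping over these circuits shows that
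\[
|\Tr(P-I)^p-\Tr(\bar P-I)^p|\le q^pp^2\epsilon^{\max(p-q,0)}d .
\]
The binomial series for $P^{r/\kappa}$ now gives the estimate in (1). If $d=0$, then all power sums of the two spectra agree.

Every $P_{ii}=\bar P_{ii}$ is at least $1-O(\delta_1)$. We claim that among any three indices one has $P_{ii}\ge1-O(\delta_2)$. Write $\bar P=I-\theta\phi\phi^{\mathsf T}+O(\delta_2)$, where $\phi$ is a unit eigenvector for $x_1^\kappa$. If $\theta\le0$ the claim is clear. Otherwise choose two of the three indices with $\phi_i\phi_j\ge0$. Then $\bar P_{ij}\ge0$ forces $\theta\min(\phi_i^2,\phi_j^2)=O(\delta_2)$, as claimed.

Given $\cc$ with $|\cc|\ge3$, choose such an index $i$ on it. For $p$ comparable to $t_2$, consider the closed walks of length $p$ from $i$ that go once around $\cc$. Let them pause at most $ct_1$ times at each of two other indices, and otherwise pause only at $i$. There are at least $ct_1^2t_2$ of them, and for each the pauses contribute a factor of at least $c$. If $\ell\delta_2$ is bounded we may take $p=m$, which proves the rest of (3).

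In general let $p_0=\min(m,\lceil t_2\rceil)$. We have shown that $(P^p)_{ii}\ge ct_1^2t_2P_\cc$ for $p_0\le p\le2p_0$. Now $m$ is a sum of such integers $p$, diagonal entries of powers are supermultiplicative, and $(P^m)_{ii}\le k+2$ by \eqref{eq:bounded}. Hence $t_1^2t_2P_\cc=O(1)$, which gives (2).
\end{proof}

\subsection{The real problem}

Define $\varphi$ on $[0,2]$ by $\varphi(y(x))=\Phi(x)$ for $0\le x\le1$. Then $\varphi(0)=0$ and
\begin{equation}\label{eq:slope}
\varphi'(y(x))=\frac{\Phi'(x)}{y'(x)}=\frac\ell3\cdot\frac{1-x^{\ell-1}}{1-x^2}.
\end{equation}
The last expression increases with $x$ on $(0,\infty)$. Consequently $\varphi$ is increasing and strictly concave, and $\Phi(x)>\varphi'(0)y(x)\ge\varphi(y(x))$ for $x$ slightly above $1$. Put
\[
Y=\sum y(x_j),\qquad\Delta=\sum\Phi(x_j)-\varphi(Y).
\]
By subadditivity $\Delta\ge0$, with equality only if $x_2=\dots=x_q=1$.

\begin{lemma}\label{lem:afford}
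Along a subsequence, $\ell t_1d=o(\Delta+\Gamma)$.
\end{lemma}

\begin{proof}
If $\ell\delta_2$ is bounded, use Lemma~\ref{lem:average}(3). Otherwise we may assume that $\ell\delta_2\to\infty$. Let $y_0=\min(y(x_1),y(x_2))$, so that $y_0\sim3\delta_2^2$. Concavity gives $\Delta\ge2\varphi(y_0)-\varphi(2y_0)$. At both of these arguments $\varphi(u)\sim\ell\sqrt{u/3}$, so $\Delta\ge c\ell\delta_2$. On the other hand $\ell t_1d=O(\ell\delta_2/t_1)$ by Lemma~\ref{lem:average}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum} when $w_*=1$]
By \eqref{eq:constraints} and Lemma~\ref{lem:average}(1),
\begin{equation}\label{eq:Y}
\sum(x_j-1)=w-1-\mu+O(d),\qquad Y\ge y(w)+2\mu-Cd .
\end{equation}
Combining the first relation with \eqref{eq:constraints} gives
\[
\Tr T^\ell-k-w^\ell\ge\varphi(Y)-\varphi(y(w))+\Delta+\Gamma-(\ell+o(1))\mu-C\ell d .
\]
Suppose that $Y\ge y(w)$. Since $Y=o(1)$, we have $\varphi'\ge\ell$ on $[0,Y]$ by \eqref{eq:slope}. So $\varphi(Y)-\varphi(y(w))\ge2\ell\mu-C\ell d$.

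Suppose instead that $Y<y(w)$. By \eqref{eq:Y}, both $\mu$ and $y(w)-Y$ are $O(d)$. Since $Y$ is comparable to $\delta_1^2$, \eqref{eq:slope} gives $\varphi'(Y)=O(\ell t_1)$. So $\varphi(Y)-\varphi(y(w))\ge-C\ell t_1d$.

In either case, using Lemma~\ref{lem:afford},
\begin{equation}\label{eq:finallarge}
\Tr T^\ell-k-w^\ell\ge\Delta+\Gamma+\tfrac12\ell\mu-C\ell t_1d\ge\tfrac12(\Delta+\Gamma+\ell\mu).
\end{equation}
Hence $\Delta=\Gamma=\mu=0$. It follows that $Z$ is null, that the eigenvalues outside the cluster are purely imaginary, and that $d=0$. The cluster is therefore $x_1,1,\dots,1$, and its sum $k+w$ shows that $x_1=w$.
\end{proof}

\section{Completing the proofs for long cycles}\label{sec:completing}

If $\tau_3\ge\varepsilon$ then $k\le(8\varepsilon)^{-1/2}$, so a single $\ell_0$ serves in Proposition~\ref{prop:spectrum}. Suppose that $\tau_\ell\le g_\ell(\tau_3)$. The eigenvalues of $T$ are then $1,\dots,1,w$ and purely imaginary pairs. Each pair contributes zero to $\Tr T^\ell$ if $\ell$ is odd, and a positive amount if $4\mid\ell$. Hence $\tau_\ell=g_\ell(\tau_3)$, which proves Theorem~\ref{thm:main}. Moreover, if $4\mid\ell$ there are no imaginary pairs.

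To find the structure of such a $T$, apply Lemma~\ref{lem:podes} to $T$ itself. The real parts of all eigenvalues add up to $\nu$, so equality holds in Lemma~\ref{lem:real} on every set of the partition. If the eigenvalue $w$ belongs to some $E_i$, merge that set with an adjacent $S_j$. The other $E_i$ are null. We obtain an ordered sum of $k$ parts. Of these, $k-1$ have measure $z$ and a constant eigenfunction, so they are regular. If $w=0$, the same is true of the last part $V$.

If $w>0$, the invariant subspace of $T|_V$ for the eigenvalues $1$ and $w$ contains $1_V$. It is therefore spanned by $1_V$ and a real function $f$. This subspace is preserved by constant kernels, hence by the antisymmetric kernel $W-\frac12$, and so is its orthogonal complement. After rescaling $f$, the two components of $W-\frac12$ are $f(x)-f(y)$ and a kernel $B$ as in Theorem~\ref{thm:structure}. An antisymmetric kernel without nonzero eigenvalues vanishes, which gives the additional conditions when $4\mid\ell$.

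Conversely, let $W$ have the stated form. The eigenvalues of $T$ are $k-1$ ones, imaginary pairs, and two more numbers (one possibly zero) with sum $1+w$. The triangle density forces the sum of their cubes to be $1+w^3$, so they are $1$ and $w$. Equality follows, and Theorem~\ref{thm:structure} is proved.

\section{The region $\tau_3\ge1/32$}\label{sec:two}

To prove Theorem~\ref{thm:two} we take $T=2W$, so that Lemma~\ref{lem:real} holds with $\nu=1$. We have $\Tr T^3=z^3+(1-z)^3$ with $z\ge1/2$, and we must show that $\Tr T^\ell\ge z^\ell+(1-z)^\ell$.

Let $\rho$ be the spectral radius and $\mu=1-\rho$. Since $1/4\le\Tr T^3\le\sum(\re\zeta)^3\le\rho^2$, we have $\rho\ge1/2$. If $\zeta=a+ib$ is a non-real eigenvalue, then $2a\le\mu$ and
\[
0\le\Tr T^2\le\rho^2+2a^2-2b^2+(\mu-2a)^2 ,
\]
so $2|\zeta|^2\le\rho^2+\mu^2$. We may therefore apply Lemma~\ref{lem:minor}, with $r^2=(\rho^2+\mu^2)/2$, to the eigenvalues that remain after one copy of $\rho$ is removed. Write $\rho=(1+u)/2$ and $z=(1+v)/2$. Then $\beta=\frac34(u^2-v^2)\ge0$, and
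\[
\Tr T^\ell\ge\rho^\ell+\mu^\ell-2^{1-\ell}(u^2-v^2)\,\frac{3\ell}2(1+u^2)^{(\ell-3)/2}.
\]
By the binomial theorem,
\[
\rho^\ell+\mu^\ell-z^\ell-(1-z)^\ell\ge2^{1-\ell}(u^2-v^2)F_\ell,\qquad F_\ell=\sum_{j\ge0}\binom\ell{2j+2}u^{2j}.
\]
So it remains to check that
\begin{equation}\label{eq:F}
F_\ell\ge\frac{3\ell}2(1+u^2)^{(\ell-3)/2}\qquad(0\le u\le1).
\end{equation}
This holds for $F_5=10+5u^2$, and for $F_8=28+70u^2+28u^4+u^6\ge12(1+u^2)^3$. Since $\binom\ell{2j+1}\ge\frac2\ell\binom\ell{2j+2}$, Pascal's rule gives
\[
F_{\ell+2}=1+(1+u^2)F_\ell+2\sum_{j\ge0}\binom\ell{2j+1}u^{2j}\ge\Big(1+u^2+\frac4\ell\Big)F_\ell\ge\frac{\ell+2}\ell(1+u^2)F_\ell .
\]
Thus \eqref{eq:F} passes from $\ell$ to $\ell+2$, and Theorem~\ref{thm:two} follows.

\section{The remaining lengths}\label{sec:false}

It remains to prove Theorem~\ref{thm:false}, so let $\ell\equiv2\pmod4$.

\smallskip
\noindent{\bf Step 1: A carousel with uneven spacing.}
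Fix an odd $j\ge1$ and a small $\epsilon>0$. Give the circle the probability measure $(1+\epsilon\sqrt2\cos j\theta)\,d\theta/2\pi$, and let
\[
T=2W=1+B,\qquad B(\theta,\theta')=\operatorname{sgn}\sin(\theta-\theta').
\]
A change of variable makes $W$ a tournamenton on $[0,1]$. For $\epsilon=0$ it is the carousel.

Let $\mathcal H$ be the space of functions with $f(\theta+\pi)=-f(\theta)$. The product of two such functions has period $\pi$, so its integral does not depend on $\epsilon$. The rows of $B$ lie in $\mathcal H$. Hence $B$ vanishes on $\mathcal H^\perp$, and acts on $\mathcal H$ exactly as it does for $\epsilon=0$. For each odd $n$, it has eigenvalues $\pm2i/(\pi n)$ on the span of $\cos n\theta$ and $\sin n\theta$.

The projection of the constant $1$ onto $\mathcal H$ is $\epsilon\sqrt2\cos j\theta$, which has norm $\epsilon$. So $T$ preserves the span of $1,\cos j\theta,\sin j\theta$, and equals $B$ on its orthogonal complement. With $s=2/(\pi j)$ and $v=\epsilon^2s^2$, the characteristic polynomial on that span is
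\[
\zeta(\zeta^2+s^2)-(1-\epsilon^2)(\zeta^2+s^2)-\epsilon^2\zeta^2=(\zeta-1)(\zeta^2+s^2)+v .
\]
The sum of the $p$th powers of its roots is $p$ times the coefficient of $x^p$ in
\[
-\log\big((1-x)(1+s^2x^2)+vx^3\big).
\]
Every coefficient of $1/((1-x)(1+s^2x^2))$ is at least $1-s^2$. Therefore
\[
\Tr T^3=1-3v,\qquad \Tr T^\ell\le\alpha_\ell-\ell(1-s^2)v+O(v^2),
\]
where $\ell$ and $j$ are fixed and $v\to0$.

\smallskip
\noindent{\bf Step 2: Comparison.}
An ordered sum of two carousels, of measures $p$ and $1-p$, has the same triangle density when $p(1-p)=v$. Its corresponding trace is
\[
\alpha_\ell\big(p^\ell+(1-p)^\ell\big)=\alpha_\ell-\ell\alpha_\ell v+O(v^2).
\]
Choose $j$ so large that $1-s^2>\alpha_\ell$. (For $\ell=6$ we have $\alpha_6=13/15$, and $j=3$ suffices.) For all small $v>0$ the uneven carousel then has strictly fewer $\ell$-cycles.

Every cycle in an ordered sum stays within one part. So, for any $k$ and small $w>0$, we can replace the part of measure $wz$ and an adjacent part of measure $z$ by a rescaled uneven carousel with $v=w/(1+w)^2$. This preserves $\tau_3$ and lowers $\tau_\ell$ below $\alpha_\ell\,g_\ell(\tau_3)$, which proves the first claim.

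\smallskip
\noindent{\bf Step 3: The lower bound.}
If the second claim failed, there would be a sequence as in \eqref{eq:standing}, with $k$ fixed and $\ell\to\infty$, for which $\Tr T^\ell<(1-\gamma_\ell^\ell)(k+w^\ell)$ with $\gamma_\ell\to1$. Sections~\ref{sec:initial}--\ref{sec:large} used the congruence only to bound from below the sum of $\zeta^\ell$ outside the cluster. For every $\ell$, that sum and $\mu^\ell$ are both $O(\gamma^\ell)$. So \eqref{eq:finalsmall} and \eqref{eq:finallarge} hold with an additional error $O(\gamma^\ell)$. This gives $\Tr T^\ell\ge k+w^\ell-O(\gamma^\ell)$ along a subsequence, a contradiction. Theorem~\ref{thm:false} is proved.

\end{document}
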